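# All-order asymptotics of the one-body density matrix of trapped impenetrable anyons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a complete large-$N$ expansion of the one-body reduced density matrix of impenetrable anyons in a harmonic trap. It contains every harmonic together with its full series in $1/N$, and it holds for every statistical parameter $\kappa$. It is uniform down to $N^\varepsilon$ interparticle spacings from the diagonal and from the edges of the cloud. All coefficients are generated by a Gaussian replica integral, and the first correction is given in closed form. As a consequence, for $0\le\kappa<1$ the occupations of the natural orbitals grow as $N^{(1-\kappa^2)/2}$, with prefactors given by the spectrum of an explicit kernel.

## 1. Introduction

Particles on a line can carry exchange phases intermediate between those of bosons and fermions. Such one-dimensional anyons began as theoretical models, but their correlations are now within reach of cold-atom experiments [1]. The statistics is invisible in the density profile of an impenetrable gas. It appears instead in the one-body reduced density matrix
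$$\rho_{N+1}(t,t')=(N+1)\int d^Nx\;\bar\psi(t,x_1,\dots,x_N)\,\psi(t',x_1,\dots,x_N),$$
whose eigenvalues are the occupations of the natural orbitals.

In a harmonic trap the anyon-fermion mapping [2] turns this quantity into a Hankel determinant [3–5]. Gangardt [6] expanded the bosonic determinant in harmonics with the replica method of [7]. Marmorini, Pepe and Calabrese [5] extended the expansion to anyons, using a prescription from [8]. Their formula gives the leading coefficient of each harmonic, and inhomogeneous field theory also works at this level [9, 10]. These derivations are not proofs, since the continuation in the number of replicas is not unique [11]. The formula of [5] also omits the $1/N$ corrections to each harmonic, which are larger than all but a few of the terms it keeps.

The rigorous results come from the theory of Fisher–Hartwig singularities [12–14]. The closest is Charlier's theorem [15]. It gives the leading term for $|\kappa|<1/2$ and fixed distinct points inside the cloud, with relative error $O(N^{-1+2|\kappa|}\log N)$. Charlier remarks that further work would give a larger range of parameters and more terms. Two merging points were treated for bosons, away from the edges, in [16], and pure jumps near the edges in [17]. For Toeplitz and Wiener–Hopf determinants, the full series has been conjectured to be a sum over integer shifts of the jump exponents [18, 19]. This was checked to tenth order in one example [20]. We know of no proof of this structure to all orders for the trapped gas. The $\sqrt N$ law for the occupations of trapped bosons was derived heuristically in [3], and its analogue on a ring was proved in [21].

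In this paper we prove the complete expansion for the Gaussian weight with any number of singularities and arbitrary complex jumps. The main idea is that an expansion to *all* orders for positive weights extends by analyticity to complex weights, where exact periodicity then determines every harmonic from the zero mode. Section 2 introduces the determinant and states the result, and Section 3 proves it. Section 4 specializes to anyons and compares with the replica formula. Section 5 treats the occupation numbers, and Section 6 concludes.

## 2. The density matrix as a Fisher–Hartwig determinant

As in [5], we take $N+1$ particles and units in which the lowest orbital is proportional to $e^{-Nx^2/4}$. The cloud then fills $(-2,2)$. In terms of the free-fermion ground state $\psi^F$, the anyonic one is
$$\psi^\kappa=|\psi^F|\exp\big(i\pi\kappa\,\#\{i<j:\ x_j<x_i\}\big).$$
The opposite orientation of the exchange phase amounts to complex conjugation.

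Let $\langle\cdot\rangle$ be the average over $N$ points with density proportional to $\prod_{i<j}(x_i-x_j)^2e^{-N\sum x_i^2/2}$. For $-2<t_1<\dots<t_m<2$ put
$$\omega(x)=\prod_{j=1}^m|x-t_j|^{\alpha_j}e^{2\pi i\beta_j\mathbf 1(x<t_j)},\qquad 
Z_N(\alpha,\beta)=e^{-N\sum_j\alpha_j(t_j^2/4-1/2)}\Big\langle\prod_{i=1}^N\omega(x_i)\Big\rangle .\tag{1}$$
The average equals $D_N[w]/D_N[w_0]$. Here $D_N$ is the Hankel determinant of the moments of a weight, $w_0=e^{-Nx^2/2}$ and $w=w_0\omega$. Separating one particle from the Vandermonde determinant gives, for $t<t'$,
$$\rho^\kappa_{N+1}(t,t')=C_N\,Z_N\big((1,1),(-\tfrac\kappa2,\tfrac\kappa2)\big),\qquad 
C_N=\frac{N^{N+1/2}e^{-N}}{\sqrt{2\pi}\,N!}=\frac1{2\pi}\Big(1-\frac1{12N}+\dots\Big).\tag{2}$$
The case $t>t'$ follows by Hermiticity.

### 2.1 Symmetries

The function $Z_N$ is holomorphic on $U=\{\operatorname{Re}\alpha_j>-1,\ \beta_j\in\mathbb C\}$. Let $U_+\subset U$ be the set where $\alpha$ is real and $\beta$ is imaginary, so that the weight is positive. Directly from (1),
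$$Z_N(\alpha,\beta+n)=Z_N(\alpha,\beta)\quad(n\in\mathbb Z^m),\qquad |Z_N(\alpha,\beta)|\le Z_N(\operatorname{Re}\alpha,\,i\operatorname{Im}\beta).\tag{3}$$

### 2.2 The expansion

Write $t=2\sin\phi$ and define
$$d=4-t^2,\qquad \Theta=\pi+2\phi+\sin2\phi,\qquad \ell(t,t')=\log\frac{\cos\frac{\phi+\phi'}2}{|\sin\frac{\phi-\phi'}2|}.$$
Then $d\Theta/dt=\sqrt d$ and $2\sinh\ell=\sqrt{dd'}/|t-t'|$. A subscript $j$ means evaluation at $t_j$, and $\ell_{jk}=\ell(t_j,t_k)$. With $G$ the Barnes function, set
$$\begin{aligned}A_N(\alpha,\beta)={}&\prod_j\frac{G(1+\frac{\alpha_j}2+\beta_j)\,G(1+\frac{\alpha_j}2-\beta_j)}{G(1+\alpha_j)}\,(N\sqrt{d_j})^{\alpha_j^2/4}\,(Nd_j^{3/2})^{-\beta_j^2}\\
&\times\prod_j\exp\Big\{i\beta_j\Big[N\Theta_j+\sum_k\alpha_k\big(\phi_j-\tfrac\pi2\operatorname{sgn}(t_j-t_k)\big)\Big]\Big\}\prod_{j<k}\frac{e^{-2\beta_j\beta_k\ell_{jk}}}{|t_j-t_k|^{\alpha_j\alpha_k/2}},\end{aligned}\tag{4}$$
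where $\operatorname{sgn}0=0$. We use the following case of [15, Theorem 1.1], rescaled to our units:
$$Z_N/A_N\to1\quad\text{locally uniformly in }(\alpha,\beta)\in U_+\text{ and in }t.\tag{5}$$

Let $t_0=-2$ and $t_{m+1}=2$, and define
$$\lambda=\min_{0\le j\le m}(\Theta_{j+1}-\Theta_j),\qquad \Lambda=N\lambda .$$
Thus $\Lambda/2\pi$ is the smallest semiclassical number of particles between consecutive points.

**Theorem 1.** *There are polynomials $c_0=1,c_1,c_2,\dots$ in $(\alpha,\beta)$, whose coefficients are smooth in $t$ and satisfy $c_k=O(\lambda^{-k})$, with the following property. Fix $\varepsilon>0$, $P>0$ and a compact subset of $U$. Then for every sufficiently large $K$,*
$$Z_N(\alpha,\beta)=\sum_{\substack{n\in\mathbb Z^m,\ k\ge0\\ n\cdot n+k\le K}}A_N(\alpha,\beta+n)\,\frac{c_k(\alpha,\beta+n)}{N^k}+O\big(N^{-P}|e^{iN\beta\cdot\Theta}|\big),\tag{6}$$
*uniformly on that compact set and for all $t$ with $\Lambda\ge N^\varepsilon$. The $c_k$ are generated by Eq. (18).*

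We record two elementary facts. Let $\delta_j$ be the distance from $t_j$ to the nearest other point among $t_0,\dots,t_{m+1}$. Then
$$\delta_j\le d_j,\qquad \delta_j\sqrt{d_j}\gtrsim\lambda\quad(1\le j\le m),\qquad\delta_0^{3/2},\ \delta_{m+1}^{3/2}\gtrsim\lambda.\tag{7}$$
Moreover, for $x\in\mathbb R^m$,
$$Q(x):=\sum_jx_j^2\log(Nd_j^{3/2})+\sum_{j\ne k}x_jx_k\ell_{jk}\ \ge\ (\log\Lambda-C)\,x\cdot x.\tag{8}$$

To prove (8) we use Onsager's smearing argument. With $\theta=\pi/2-\phi$, the kernel $\ell=2\sum_{k\ge1}k^{-1}\sin k\theta\sin k\theta'$ is positive definite. It also equals $\log(1+\sqrt{dd'}/|t-t'|)+O(1)$. Spread the charge $x_j$ uniformly over an interval of length $\delta_j/2$ centred at $t_j$. The mutual energies become $\ell_{jk}+O(1)$ and the self-energies become $\log(d_j/\delta_j)+O(1)$. Positivity of the total energy gives $Q(x)\ge\sum_jx_j^2\,(\log(N\delta_j\sqrt{d_j})-C)$, and (7) completes the proof.

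## 3. Derivation of the expansion

Throughout, $\Lambda\ge N^\varepsilon$ and the parameters lie in a compact set. In Sections 3.1 and 3.2 that set is contained in $U_+$. We use $\Theta_1,\dots,\Theta_m$ as coordinates and write $\partial_j=\partial/\partial\Theta_j$. The symbol $\simeq$ means that, for every $P$, all sufficiently long truncations have error $O(N^{-P})$.

### 3.1 Review of the steepest descent method, with uniform bounds

Let $Y$ be the Fokas–Its–Kitaev matrix of orthogonal polynomials for $w$. It has the jump $Y_+=Y_-\left(\begin{smallmatrix}1&w\\0&1\end{smallmatrix}\right)$ on $\mathbb R$, and $Yz^{-N\sigma_3}=I+Y^{(1)}/z+\dots$ at infinity. We recall the standard construction of [15, 22], keeping track of its dependence on the parameters.

Put $u=(z+\sqrt{z^2-4})/2$ and $\mathfrak g(z)=\frac1{2\pi}\int\log(z-x)\,d\Theta(x)$, and define
$$M=\Big(\frac{z-2}{z+2}\Big)^{\sigma_2/4},\qquad 
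\mathcal D=\prod_j\Big(\frac{z-t_j}{u}\Big)^{\alpha_j/2}F_j^{\beta_j},\qquad F_j=\frac{e^{i\theta_j}-u}{ue^{i\theta_j}-1}.$$
Here $0<\arg F_j<\pi$, and $\mathcal D_+\mathcal D_-=\omega$ on $(-2,2)$. Continue $\omega$ analytically from each interval between the $t_j$. Because $\alpha$ is real and $\beta$ imaginary, $\omega/\mathcal D^2$ is bounded above and below on bounded sets, uniformly in $t$.

Open lenses over these intervals and draw discs of radius $c\delta_j$ around $t_0,\dots,t_{m+1}$, with $c$ small. Outside the lenses and the discs,
$$Y=(e^{-N/2}\mathcal D_\infty)^{\sigma_3}\,R\,M\,\mathcal D^{-\sigma_3}e^{N(\mathfrak g+1/2)\sigma_3},\qquad R(\infty)=I.\tag{9}$$
Take the lips of the lenses at a height comparable to their distance from the nearest $t_j$. There $|\operatorname{Im}\Theta|\gtrsim\lambda$, so the jumps of $R$ are $I+O(N^Ce^{-c'\Lambda})$. The same holds on the real axis outside the cloud and the discs, with decay at infinity.

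Inside the discs one uses the Airy and confluent hypergeometric parametrices. Their large-argument series give the jump on the circles,
$$R_{\rm in}=R_{\rm out}\,M\Big(I+\sum_{k=1}^KN^{-k}\Delta_k+O(\Lambda^{-K-1})\Big)M^{-1}.\tag{10}$$
Each $M\Delta_kM^{-1}$ is meromorphic in the disc, with its only pole at the centre. The $\Delta_k$ have the form
$$\Delta_k=\xi^{\sigma_3/2}\,\Pi_k\,\xi^{-\sigma_3/2}\,(\Theta(z)-\Theta_j)^{-k},$$
with the following ingredients.

* At an edge, $\Pi_k$ is a numerical matrix and $\xi=\omega/\mathcal D^2$. The function $\log\xi$ is linear in $(\alpha,\beta)$ and vanishes at the edge.
* At $t_j$, $1\le j\le m$, we continue from the upper half-disc. Then $\xi=\gamma_jN^{2\beta_j}e^{-iN\Theta_j}\xi_j(z)$, where $\xi_j=\omega\mathcal D^{-2}(\Theta(z)-\Theta_j)^{2\beta_j}$ is analytic and nonzero in the disc. The constant $\gamma_j$ is a ratio of the factors $\Gamma(1+\alpha_j/2\pm\beta_j)$ times an exponential. The matrices $\Pi_k$ come from the formal solution of Whittaker's system and are polynomial in $(\alpha_j,\beta_j)$.

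Introduce the oscillating variables
$$X_j=\mathsf x_j\,N^{-2\beta_j}e^{iN\Theta_j},\qquad \mathsf x_j=\frac1{\gamma_j\,\xi_j(t_j)} .$$
They are bounded above and below. Every Laurent coefficient of $M\Delta_kM^{-1}$ is a polynomial in $\alpha$, $\beta$ and the $X_j^{\pm1}$, with no other dependence on $N$. The formal solution $R\simeq I+\sum N^{-k}R_k$ is given by
$$R_k(z)=\frac1{2\pi i}\oint\sum_{l=1}^k\big(R_{k-l}M\Delta_lM^{-1}\big)(s)\,\frac{ds}{s-z},\qquad R_0=I,\tag{11}$$
where the integral runs over all the circles and uses exterior values. By the residue theorem, $R_k$ has the same polynomial structure.

We claim that, outside discs of radii $c\delta_j$ for any fixed small $c$,
$$M^{-1}R_kM=O(\lambda^{-k}).\tag{12}$$
Write $d(z)=|4-z^2|$. The explicit form of $M$ gives
$$\|M(z)^{-1}M(s)\|\,\|M(s)^{-1}M(z)\|\le1+\frac{4|s-z|}{\sqrt{d(s)d(z)}}.$$
Use induction on $k$, integrating in (11) over circles of half the radius. On the $j$th circle $\Delta_l=O((\delta_j\sqrt{d(s)})^{-l})$. That circle therefore contributes to $M^{-1}R_kM$ at most a constant times
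$$\sum_l\lambda^{l-k}\,\frac{\delta_j}{(\delta_j\sqrt{d(s)})^{l}}\Big(\frac1{|s-z|}+\frac1{\sqrt{d(s)d(z)}}\Big).$$
This is $O(\lambda^{-k})$, because $|s-z|\gtrsim\delta_j$, $\delta_j\sqrt{d(s)}\gtrsim\lambda$ and $d(s)\sqrt{d(z)}\gtrsim\lambda$.

The same estimate holds if each $e^{iN\Theta_j}$ is replaced by an arbitrary fixed phase and each $t_j$ is moved in a complex disc of radius a small multiple of $\delta_j$. It therefore applies separately to the coefficient of each monomial $X^n$. By Cauchy's inequality and (7), each derivative $\partial_j$ of such a coefficient, or of $\mathsf x_i$, costs at most a factor $C/\lambda$.

It remains to bound the remainder. Let $R^{[K]}$ be the truncated series. On both sides of the circles $M^{-1}R^{[K]}M=I+O(1/\Lambda)$ and $\|M^{\pm1}\|\lesssim N^{1/6}$. By the maximum principle, $\det R^{[K]}=1+O(1/\Lambda)$ and $R^{[K]}=O(N^{1/3})$ everywhere. Hence $R(R^{[K]})^{-1}$ has jumps $I+O(N^C\Lambda^{-K-1})$, with $C$ independent of $K$.

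The contour consists of a bounded number of circles and uniformly regular arcs, so its Cauchy operator is uniformly bounded. For large $K$ the small-norm theorem applies and gives $R\simeq I+\sum N^{-k}R_k$. This holds for $R$ and $R'$ outside the discs of doubled radius, and for the $1/z$ coefficient $R^{(1)}$ at infinity. Near the lips one deforms them slightly.

### 3.2 Positive weights

Call a function *of order $k$* if it is a polynomial in $(\alpha,\beta)$ with coefficients smooth in $t$, and its $\Theta$-derivatives of each order $r\ge0$ are $O(\lambda^{-k-r})$. We prove that
$$\frac{Z_N}{A_N}\simeq1+\sum_{k\ge1}N^{-k}\sum_nz_{n,k}X^n,\tag{13}$$
where the inner sums are finite and $z_{n,k}$ is of order $k$.

We repeatedly use *averaging*. Let $\chi$ be smooth and compactly supported in the simplex $0<\Theta_1<\dots<\Theta_m<2\pi$. For $n\neq0$, the integral $\int\chi X^n\,d\Theta$ decays faster than any power of $N$. Integration against $\chi X^{-n}$ therefore isolates the $n$th harmonic of an expansion. In particular, its coefficients are unique.

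**Dependence on $t$.** Let $v=w'/w$ and
$$\mathcal T=\tfrac12\operatorname{tr}\big(Y^{-1}Y'+\tfrac12v\sigma_3\big)^2.$$
This function is single-valued near $t_j$, since $Yw^{\sigma_3/2}$ has piecewise constant jumps. We have the identity, of Jimbo–Miwa–Ueno type,
$$\frac{\partial}{\partial t_j}\log D_N[w]=\operatorname{Res}_{z=t_j}\big(\mathcal T-v^2/4\big).\tag{14}$$
Indeed, $(Y^{-1}Y')_{11}$ is the mean of $\sum_i(z-x_i)^{-1}$ in the ensemble with weight $w$. For $\alpha_j>2$, $Y$ and $Y'$ are continuous up to $t_j$, and both sides of (14) equal $\alpha_j(Y^{-1}Y')_{11}(t_j)$. Analyticity in $\alpha_j$ extends the identity to $\alpha_j>-1$.

We evaluate the residue on a circle of radius $3c\delta_j$. By (9),
$$\mathcal T=\tfrac12\operatorname{tr}\Big(M^{-1}R^{-1}R'M+\frac{\sigma_2}{z^2-4}+\tfrac12\Big[\big(\log\tfrac{\omega}{\mathcal D^2}\big)'-N\sqrt{z^2-4}\Big]\sigma_3\Big)^2 .$$
The formula also holds inside the lenses, where $Yw^{\sigma_3/2}$ changes only by a constant right factor.

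The terms without $R$ give a non-oscillating residue that is affine in $N$, and $\partial_j\log A_N$ has the same form. By (12), the $N^{-k}$ coefficient of $M^{-1}R^{-1}R'M$ is $O(\lambda^{-k}/\delta_j)$. Dividing (14) by $\sqrt{d_j}$ and using (7), we find for $r_N=\log(Z_N/A_N)$ that
$$\partial_jr_N\simeq\sum_{k\ge0}N^{1-k}\sum_nf^j_{n,k}X^n .$$
Here $f^j_{n,0}=0$ for $n\neq0$, and all coefficients except possibly $f^j_{0,0}$ and $f^j_{0,1}$ are of order $k$. These two vanish: integrate against $\chi$, integrate by parts, and use (5).

Averaging the identity $\partial_i\partial_jr_N=\partial_j\partial_ir_N$ shows that the formal one-form on the right is closed, harmonic by harmonic. We integrate it as follows.

For $n\ne0$, choose $j$ with $n_j\ne0$ and solve
$$in_j\,r_{n,k}+(\partial_j+\partial_j\log\mathsf x^n)\,r_{n,k-1}=f^j_{n,k},\qquad r_{n,0}=0 .$$
Then $r_{n,k}$ is of order $k$. The equations for the other directions follow from closedness, since the operators $X^{-n}\partial_iX^n$ commute and the $j$th is invertible on formal series.

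For $n=0$, define $r_{0,k}$ by integrating $\sum_jf^j_{0,k+1}d\Theta_j$ along the segment to $\Theta$ from the centre of the simplex, where $\lambda$ takes its maximum $\lambda_*$. The function $\lambda$ is concave, so along the segment it is at least $(1-s)\lambda+s\lambda_*$, $0\le s\le1$. Hence $r_{0,k}$ is of order $k$ for $k\ge1$.

The segment stays in the region $\Lambda\ge N^\varepsilon$, so the remainder can also be integrated along it. For large $K$ we obtain
$$r_N=E_N+\sum_{k=1}^KN^{-k}\sum_nr_{n,k}X^n+O(N^{-P}).\tag{15}$$
The constant $E_N$ does not depend on $t$, and it tends to zero by (5).

**Dependence on $N$.** Let $h_N=D_{N+1}[w]/D_N[w]$, and let $h_N^0$ be the same ratio for $w_0$. By (9),
$$h_N=-2\pi iY^{(1)}_{12}=2\pi e^{-N}\mathcal D_\infty^2\big(1-iR^{(1)}_{12}\big).$$
Rescaling the integration variables by $b=\sqrt{1+1/N}$ gives the exact relation
$$Z_{N+1}\big|_{t/b}=\frac{h_N}{h_N^0}\,\big(e^{1/2}b^{-N-1}\big)^{\sum_j\alpha_j}\,Z_N\big|_t .$$

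Take logarithms, insert (15), and integrate against a fixed $\chi$ of total mass one. All oscillating terms drop out. The Barnes factors cancel in $A_{N+1}/A_N$, and $\log\mathcal D_\infty$ is linear in $\beta$. Thus, up to $O(N^{-P})$, the difference $E_{N+1}-E_N$ is a power series in $1/N$ with coefficients polynomial in $(\alpha,\beta)$.

Since $E_N\to0$, the terms of order $1$ and $1/N$ in this series vanish. Summing from $N$ to infinity gives $E_N$ as a series of the same kind, up to $O(N^{1-P})$. As $P$ is arbitrary, exponentiating (15) proves (13).

### 3.3 Arbitrary statistics

For every compact $\mathcal K\subset U$ there are $\vartheta>0$ and compact sets $\mathcal K_+\subset U_+$ and $\mathcal K'\subset U$ such that
$$\sup_{\mathcal K}|f|\le\Big(\sup_{\mathcal K_+}|f|\Big)^{\vartheta}\Big(\sup_{\mathcal K'}|f|\Big)^{1-\vartheta}\tag{16}$$
for all holomorphic $f$. This is the two-constants theorem for a rectangle with a segment removed, applied to each variable in turn.

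Consequently, *an expansion to all orders on $U_+$ holds on all of $U$, provided its remainders are holomorphic and are $O(N^C)$ on compact sets, with $C$ independent of the truncation.* Indeed, (16) turns an error $N^{-P}$ into $N^{-\vartheta P+(1-\vartheta)C}$, and $P$ is arbitrary.

The required bound for $Z_N$ is available. Eqs. (3), (4) and (13) give
$$e^{-iN\beta\cdot\Theta}Z_N=O(N^C)\quad\text{on compact subsets of }U.\tag{17}$$

We apply the principle twice. First, define $c_k=z_{0,k}$ with $c_0=1$, and set
$$A^\circ=N^{\beta\cdot\beta-\alpha\cdot\alpha/4}e^{-iN\beta\cdot\Theta}A_N,\qquad 
I_N(\alpha,\beta)=N^{\beta\cdot\beta-\alpha\cdot\alpha/4}\int\chi\,e^{-iN\beta\cdot\Theta}Z_N\,d\Theta .$$
The function $A^\circ$ is holomorphic on $U$ and independent of $N$. Averaging (13) gives
$$I_N\simeq\sum_kN^{-k}\int\chi A^\circ c_k\,d\Theta$$
on $U_+$. By (16) and (17), this holds on all of $U$.

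Now take $(\alpha,\beta)\in U_+$ and $n\in\mathbb Z^m$. The periodicity (3) and Eq. (13) give a second expansion at the shifted point:
$$I_N(\alpha,\beta+n)=N^{n\cdot n}\int\chi A^\circ(\alpha,\beta)\,\mathsf x^nX^{-n}\frac{Z_N}{A_N}\,d\Theta\simeq\sum_kN^{n\cdot n-k}\int\chi A^\circ(\alpha,\beta)\,\mathsf x^nz_{n,k}\,d\Theta .$$
The two expansions agree for every $\chi$. Hence $z_{n,k}=0$ for $k<n\cdot n$, and
$$A_N(\alpha,\beta)\,N^{-k-n\cdot n}z_{n,k+n\cdot n}X^n=A_N(\alpha,\beta+n)\,N^{-k}c_k(\alpha,\beta+n).$$
This turns (13) into (6) on $U_+$.

Second, multiply the remainder in (6) by $e^{-iN\beta\cdot\Theta}$. The result is holomorphic on $U$. The $c_k$ are polynomials, so the bound $c_k=O(\lambda^{-k})$ extends from $U_+$ to compact sets of complex parameters. By (4), each term of the sum is then bounded by
$$C_{n,k}\,N^C\,e^{-Q(\operatorname{Re}\beta+n)}\Lambda^{-k},$$
with $C$ independent of $n$ and $k$. By (8), $Q\ge0$ for large $N$. Together with (17), this bounds the remainder by $O(N^C)$ with $C$ independent of $K$. The principle now gives (6) on all of $U$, with the stated uniformity.

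### 3.4 The coefficients from replicas

Introduce $2m$ labels $g=(j,\pm)$, with
$$y_g=\pm e^{\pm i\phi_j},\qquad a_g=\alpha_j/2\pm\beta_j .$$
Let $e_{gh}=2$ if $g$ and $h$ have the same $j$, and $e_{gh}=1$ otherwise. Let $V_g$ be independent formal Gaussian matrices of size $a_g$, with $\mathbb E\,(V_g)_{ab}(V_g)_{cd}=\delta_{ad}\delta_{bc}/[N(1+y_g^{-2})]$. We show that, as formal series,
$$\sum_k\frac{c_k}{N^k}=\mathbb E\Bigg[\prod_g\exp\Big(N\sum_{r\ge3}\frac{(-1)^{r-1}\operatorname{tr}V_g^r}{r\,y_g^r}\Big)\prod_{g<h}\det\Big(1+\frac{V_g\otimes1-1\otimes V_h}{y_g-y_h}\Big)^{e_{gh}}\Bigg].\tag{18}$$
By Wick's theorem, each order on the right is a polynomial in the $a_g$. The $c_k$ are polynomials too, so it suffices to prove (18) when all $a_g$ are positive integers.

In that case $\omega(x)=\prod_j(x-t_j)^{\alpha_j}$. The duality formula [6, 23] expresses $\langle\prod_{i,j}(t_j-x_i)^{\alpha_j}\rangle$ as an $N$-independent function of $t$ times
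$$N^{\alpha\cdot\alpha/2}\int\prod_j\prod_{a<b}(y^j_a-y^j_b)^2\prod_{j<k}\prod_{a,b}(y^j_a-y^k_b)\prod_{j,a}e^{-N(y^j_a-it_j)^2/2}(-iy^j_a)^N\,dy^j_a ,$$
with $\alpha_j$ variables $y^j_a$ for each $j$.

Shift their contours to $\operatorname{Im}y=t_j/2$. On this line the modulus of the $N$-dependent factor has exactly two maxima, at the nondegenerate saddles $y_{(j,\pm)}$. Laplace's method therefore applies to all orders, locally uniformly in $t$.

Consider the saddles with $a_g$ variables near $y_g$. Their contribution to $Z_N$ is the product of $e^{iN\beta\cdot\Theta}$, a power of $N$, a nonzero function of $t$, and the right side of (18). Every other distribution of the variables has a different frequency in $\Theta$. Averaging isolates this contribution and identifies it with the $n=0$ series in (6), whose prefactor $A_N$ is nonzero here. This proves (18) and completes the proof of Theorem 1. ∎

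## 4. Anyons and comparison with the replica formula

For real $\mu$ define
$$\varphi_\mu(t)=G(\tfrac32+\mu)\,G(\tfrac32-\mu)\,(N\sqrt d)^{1/4}(Nd^{3/2})^{-\mu^2}e^{i\mu(N\Theta+2\phi)} .$$
Eqs. (2) and (6) give, for every real $\kappa$ and uniformly for $\Lambda\ge N^\varepsilon$,
$$\boxed{\ \rho^\kappa_{N+1}(t,t')\simeq\frac{C_N}{|t-t'|^{1/2}}\sum_{\mu,\mu'\in\frac\kappa2+\mathbb Z}\overline{\varphi_\mu(t)}\,\varphi_{\mu'}(t')\,e^{2\mu\mu'\ell+\frac{i\pi}2(\mu+\mu')\operatorname{sgn}(t-t')}\sum_{k\ge0}\frac{c_k}{N^k}\ }\tag{19}$$
where $c_k$ is evaluated at $\alpha=(1,1)$ and $(\beta,\beta')=(-\mu,\mu')$.

Keeping only $c_0$ and setting $C_N=1/2\pi$ gives the macroscopic formula of [5]. The branch of its factor $(-1)^{(\kappa+m+m')/2}$ is now fixed by the sign of $t-t'$. The same expansion covers the mesoscopic regime $|t-t'|\ge N^{-1+\varepsilon}$ in the bulk, and it reaches to within $N^{-2/3+\varepsilon}$ of the edges.

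### 4.1 The first correction

Put
$$s_g=1+y_g^2,\qquad H_g^{(r)}=\sum_{h\ne g}e_{gh}\,a_h\Big(\frac{y_g}{y_g-y_h}\Big)^r .$$
For a Gaussian matrix of size $a$ and unit variance, the means of $(\operatorname{tr}V)^2$, $\operatorname{tr}V^2$, $\operatorname{tr}V\operatorname{tr}V^3$, $\operatorname{tr}V^4$ and $(\operatorname{tr}V^3)^2$ are $a$, $a^2$, $3a^2$, $2a^3+a$ and $12a^3+3a$. Eq. (18) then gives
$$c_1=\sum_g\Big[\frac{4a_g^3+a_g}{6s_g^3}-\frac{2a_g^3+a_g}{4s_g^2}+\frac{a_g^2H_g^{(1)}}{s_g^2}+\frac{a_g(H_g^{(1)})^2-a_g^2H^{(2)}_g}{2s_g}\Big].$$

For the density matrix, write $\tau=\tan\phi$, $q=\frac14-\beta^2$ and $q'=\frac14-\beta'^2$. Substituting the four points $y_g$ yields
$$c_1=B(t,\beta;t',\beta')+B(t',\beta';t,\beta)-\beta\beta'\,\frac{4+tt'}{\sqrt{dd'}},\tag{20}$$
where
$$\begin{aligned}B(t,\beta;t',\beta')={}&\frac16+\frac{\tau^2}8-\beta^2\Big(1+\frac{3\tau^2}2\Big)+i\beta\tau\Big[\frac{5\tau^2-9}{24}+\frac{q'}2-\frac{q\,(15+17\tau^2)}{12}\Big]\\&+\frac{i\beta}{\sqrt d}\Big[\frac{(1-6q')(t+t')}{d'}+\frac{2q'}{t-t'}\Big].\end{aligned}$$

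Three limits serve as checks.

* For fermions, $\beta'=-\beta=\pm\frac12$, one finds $c_1\to\frac1{12}$ as $t'\to t$. This cancels the correction in $C_N$, as the amplitude $1/\pi(t-t')$ of the sine kernel requires.
* For bosons, the zero mode acquires the total factor $1+(1/d+1/d')/2N$. This is what results from using the semicircle density of $N+1$ particles in the leading term.
* For nearby points in the bulk, put $x=N\sqrt d\,(t-t')/2$. The singular part of (20) multiplies the harmonic $\mu=\mu'$ by $1-2i\mu(\frac14-\mu^2)/x$. At $\kappa=0$ the first oscillating terms, relative to the zero mode, are $-\cos2x/(8x^2)-3\sin2x/(16x^3)$. The first has the sign found in [6].

### 4.2 The leading term

Let $0\le\kappa<1$. Up to a constant, the modulus of a term in (19) depends on $\mu,\mu'$ through $e^{-Q(-\mu,\mu')}$, and
$$Q(-\mu,\mu')=\mu^2\big[\log(Nd^{3/2})-\ell\big]+\mu'^2\big[\log(Nd'^{3/2})-\ell\big]+\ell\,(\mu-\mu')^2 .$$
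We have $\ell\ge0$ and $e^\ell\lesssim d_j/\delta_j$ at either point. By (7), both brackets are at least $\log\Lambda-C$. Also $\mu^2-\kappa^2/4\ge1-\kappa$ whenever $\mu\ne\kappa/2$. Therefore
$$\rho^\kappa_{N+1}(t,t')=N^{\eta}\,\overline{\mathcal U(t)}\,W_\kappa(t,t')\,\mathcal U(t')\,\big[1+O(\Lambda^{\kappa-1})\big],\qquad\eta=\frac{1-\kappa^2}2,\tag{21}$$
where $\mathcal U=e^{i\kappa(N\Theta+2\phi)/2}$ and
$$W_\kappa(t,t')=\frac{G(\frac{3+\kappa}2)^2\,G(\frac{3-\kappa}2)^2}{2\pi}\,\frac{(dd')^{(1-3\kappa^2)/8}}{|t-t'|^{1/2}}\,\exp\Big[\frac{\kappa^2\ell}2+\frac{i\pi\kappa}2\operatorname{sgn}(t-t')\Big].$$

## 5. Occupation numbers

Pointwise asymptotics at fixed $t,t'$ do not control the spectrum of $\rho$, but the uniformity of (21) does.

**Theorem 2.** *Let $0\le\kappa<1$. The kernel $W_\kappa$ defines a positive compact operator on $L^2(-2,2)$ with infinitely many positive eigenvalues $\bar\nu_1\ge\bar\nu_2\ge\dots$. There is $\sigma>0$ such that the occupation numbers $\nu_1\ge\nu_2\ge\dots$ of the natural orbitals satisfy, uniformly in $l$,*
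$$\nu_l=N^{(1-\kappa^2)/2}\big(\bar\nu_l+O(N^{-\sigma})\big).$$

*Proof.* A kernel $(dd')^{-p}|t-t'|^{-r}$ with $p>0$, $r\ge\frac12$ and $2p+r<1$ is bounded on $L^2(-2,2)$. This follows from Schur's test with the function $d^{-1/2}$, since
$$\int d'^{-p-1/2}|t-t'|^{-r}dt'\lesssim d^{1/2-p-r}.$$
From $e^\ell\le1+\sqrt{dd'}/|t-t'|$ we get
$$|W_\kappa|\lesssim(dd')^{(1-3\kappa^2)/8}|t-t'|^{-1/2}+|t-t'|^{-(1+\kappa^2)/2}.$$
For $\kappa<1$, both terms are dominated by kernels of the above type. Moreover $\lambda\gtrsim(dd')^{3/2}|t-t'|$. Hence $\lambda^{-\sigma_0}|W_\kappa|$ is also a bounded kernel for some small $0<\sigma_0<1-\kappa$.

Fix $0<\varepsilon<\eta$. Extend $W_\kappa$ by zero and $\mathcal U$ by one outside the cloud. On the set $\Lambda\ge N^\varepsilon$, Eq. (21) bounds the kernel of $N^{-\eta}\mathcal U\rho\,\mathcal U^*-W_\kappa$ by $CN^{-\sigma_0}\lambda^{-\sigma_0}|W_\kappa|$. On its complement, $|W_\kappa|\le N^{-\sigma_0(1-\varepsilon)}\lambda^{-\sigma_0}|W_\kappa|$. Both pieces have operator norm $O(N^{-\sigma_0(1-\varepsilon)})$.

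It remains to bound $\rho$ itself on the complement. The density $\varrho(t)=\rho(t,t)$ is that of the Gaussian unitary ensemble. Götze and Tikhomirov [24] proved that its normalized distribution function is uniformly within $O(1/N)$ of the semicircle law. In our units this reads
$$\int_{-\infty}^t\varrho=\frac{N\Theta(t)}{2\pi}+O(1),\qquad |t|\le2 .$$

Let $\mathsf P$ project onto the interval $N^\varepsilon\le N\Theta\le2\pi N-N^\varepsilon$, and let $\mathsf P^\perp=1-\mathsf P$. Positivity of $\rho$ gives $|\rho(t,t')|\le\sqrt{\varrho(t)\varrho(t')}$. By Schur's test with $\sqrt\varrho$, the part of $\mathsf P\rho\mathsf P$ supported on $N|\Theta-\Theta'|<N^\varepsilon$ has norm $O(N^\varepsilon)$. In particular $\|\mathsf P\rho\mathsf P\|=O(N^\eta)$. Using positivity again,
$$\|\mathsf P^\perp\rho\mathsf P^\perp\|\le\operatorname{tr}\mathsf P^\perp\rho=O(N^\varepsilon),\qquad 
\|\mathsf P\rho\mathsf P^\perp\|\le\|\mathsf P\rho\mathsf P\|^{1/2}\|\mathsf P^\perp\rho\mathsf P^\perp\|^{1/2}=O(N^{(\eta+\varepsilon)/2}).$$

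Altogether $\|N^{-\eta}\mathcal U\rho\,\mathcal U^*-W_\kappa\|=O(N^{-\sigma})$ for some $\sigma>0$. As a norm limit of positive compact operators, $W_\kappa$ is positive and compact. Its kernel is not square integrable near the diagonal, so its rank is infinite. The min-max principle gives the statement on the eigenvalues. ∎

At $\kappa=0$ this proves the $\sqrt N$ law for trapped bosons proposed in [3], including its constants.

## 6. Conclusions

We have established the expansion (19) of the anyonic density matrix to all orders, for every statistical parameter, on macroscopic and mesoscopic scales. The replica formula of [5] is its lowest order in each harmonic. The replica prescription is in fact exact at every order, because after the prefactor (4) is removed the coefficients are polynomials in the replica numbers and their continuation is unique. Theorem 1 is the Gaussian Hankel counterpart of the periodic Fisher–Hartwig expansion conjectured in [18–20]. It also determines the growth of the occupation numbers.

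The series is asymptotic, and we make no claim about its convergence. It does not describe the crossover regions $\Lambda=O(1)$, where Painlevé functions appear [16]. Several extensions seem within reach. Taking $m=2r$ in Theorem 1 gives the $r$-body density matrices. The continuation argument of Section 3.3 uses only periodicity, polynomial bounds and an all-order expansion for positive weights. It should therefore carry over to the ring and to boxes with Dirichlet or Neumann walls, which we have not treated.
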